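\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Tor}{Tor}
\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\bar\partial}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\lt}{\mathfrak{l}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntz}[thm]{Notation}

\title[The Fr\"olicher spectral sequence of compact Lie groups]
{Late degeneration of the Fr\"olicher spectral sequence on compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 32M10; Secondary: 32C35, 13D02, 22E46}
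\keywords{Compact Lie group, left-invariant complex structure,
Fr\"olicher spectral sequence, Koszul homology}

\begin{document}

\begin{abstract}
We prove that the Fr\"olicher spectral sequence of a compact Lie group with a
left-invariant complex structure can degenerate arbitrarily late. The
prototype is Pittie's structure on $\mathbf{Spin}(9)$, which has a nonzero
differential on the second page.

On the powers of one fixed compact symplectic group, we obtain nonzero
differentials on pages that grow linearly with the dimension. This order of
growth is the largest possible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the Fr\"olicher spectral sequence $(E_r,d_r)$ of
compact Lie groups with a left-invariant complex structure. This sequence
leads from Dolbeault to de~Rham cohomology \cite{Fr}. The question of how late
it can degenerate on a compact complex manifold goes back to Griffiths and
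Harris \cite[p.\,444]{GH}. Compact groups of even dimension carry
left-invariant complex structures \cite{Sa,Wa}, and they were among the first
manifolds on which the question was tested. We begin with the smallest
semisimple case.

The group $\SU(2)\times\SU(2)$, with a Calabi--Eckmann structure, is a bundle
of elliptic curves over $\mathbb{CP}^1\times\mathbb{CP}^1$. The structure is
determined by a line $\lt$ in the complexified Lie algebra $\C^2$ of a maximal
torus, for instance $\lt=\{(y,iy)\}$. The two basic invariants of the Weyl
group restrict to $y^2$ and $-y^2$ on $\lt$. The spectral sequence is that of
the double complex
\[
 \C[y]\otimes\Lambda(\eta,u_1,u_2),\qquad
 \partial\eta=y,\quad \db u_1=y^2,\quad \db u_2=-y^2 .
\]
One finds $d_1\neq0$ and $E_2=E_\infty$.

Pittie \cite{P88,P89} used this kind of description to find a left-invariant
complex structure on $\mathbf{Spin}(9)$ with $d_2\ne0$; see also \cite{LUV}.
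Later progress came from other manifolds. Cordero, Fern\'andez and Gray
\cite{CFG} found nilmanifolds with $d_2\neq0$ and with $d_3\neq0$. Bigalke and
Rollenske \cite{BR} found nilmanifolds with $d_r\ne0$ for every $r$, and Kasuya
and Stelzig \cite{KS} obtained simply connected examples for every $r$ by
resolving quotient singularities. These constructions leave open whether the
page of degeneration is bounded on compact Lie groups. We know of no earlier
example with $E_3\neq E_\infty$ in this class, or even among compact
homogeneous complex manifolds.

We shall prove that there is no bound. \emph{For every $r$ there is a compact
simply connected Lie group with a left-invariant complex structure for which
$E_r\neq E_\infty$} (Theorem~\ref{thm:main}). We also determine the order of
growth. \emph{If $l$ is a fixed, sufficiently large odd integer, then for all
large even $N$ the group $\Sp(l)^N$ has a left-invariant complex structure with
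$d_r\neq0$ for some $r\geq N/(17(l+1))$} (Theorem~\ref{thm:linear}). On the
other hand, every such structure has $d_r=0$ for $r>lN/2$.

The fibration over the flag manifold reduces the problem to one about systems
of polynomials. Our systems consist of monomials that encode an inconsistent
set of parity conditions on a graph. These conditions are due to Tseitin
\cite{Ts}. Their inconsistency is invisible on a small set of vertices, because
the violated condition can be moved away along a path. We borrow this idea from
complexity theory (see \cite{CFI,Gr}), and use it to construct a long zigzag in
the double complex. A long zigzag need not give a long differential, since its
initial terms may be boundaries. To control this, we map the complex to a
second one, in which the zigzag extends to a nontrivial cycle and the Koszul
homology vanishes in high degrees.

The paper is arranged as follows. In \S\ref{sec:sys} we attach a double complex
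to a polynomial system and record its formal properties. In \S\ref{sec:inv} we
recall, with a proof, how it computes the Fr\"olicher spectral sequence of a
compact group. The systems with long differentials are constructed in
\S\ref{sec:graph} and realized on products of symplectic groups in
\S\ref{sec:real}. The two theorems follow in \S\ref{sec:thm}. We close, in
\S\ref{sec:ex}, with two examples, one of which has $d_3\ne0$ on $\SU(2)^{10}$.

\section{Polynomial systems and their double complexes}\label{sec:sys}

\subsection{The double complex}
Let $R=\C[y_1,\dots,y_m]$ and $\mathfrak m=(y_1,\dots,y_m)$. A \emph{system} in
$R$ is a finite sequence $f=(f_1,\dots,f_N)$ of elements of $\mathfrak m$.
Zeros and repetitions are allowed.

\begin{defn}
The \emph{double complex of $f$} is the algebra
\[
 C(f)=R\otimes\Lambda(\eta_1,\dots,\eta_m,u_1,\dots,u_N),
\]
with the $R$-linear odd derivations
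\[
 \partial\eta_i=y_i,\quad \partial u_j=0,\qquad
 \db\eta_i=0,\quad \db u_j=f_j .
\]
We set $d=\partial+\db$. An element of degree $p$ in the $\eta_i$ and $q$ in
the $u_j$ has \emph{type} $(p,q)$ and \emph{degree} $p+q$.
\end{defn}

Let $F_p$ be the subcomplex spanned by the terms with at most $p$ factors
$\eta_i$. This finite filtration defines \emph{the spectral sequence of $f$}.
It has $d_0=\db$, and $d_r$ maps type $(p,q)$ to type $(p-r,q+r-1)$. Denote by
$H_q(f)$ the Koszul homology of $f$, and by
$K(y)=(R\otimes\Lambda(\eta),\partial)$ the Koszul resolution of $\C$. Then
\begin{equation}\label{eq:E12}
 (E_1,d_1)=H_*(f)\otimes_RK(y),\qquad E_2=\Tor^R_*(H_*(f),\C).
\end{equation}
Setting $y_i=\eta_i=0$ gives a chain map
\begin{equation}\label{eq:aug}
 (C(f),d)\longrightarrow(\Lambda(u_1,\dots,u_N),0).
\end{equation}
It is a quasi-isomorphism, as one sees by filtering by the number of
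factors~$u_j$.

Suppose that the variables are given degrees in an abelian group, and that the
$f_j$ are homogeneous. Give $\eta_i$ the degree of $y_i$, and $u_j$ that of
$f_j$, or any degree if $f_j=0$. Then $C(f)$ and its spectral sequence are the
direct sums of their homogeneous components.

\begin{ntz}
If $f$ consists of monomials, then $C(f)$ is graded by $\mathbb Z^m$. We denote
by $C_{\mathbf 1}(f)$ its component of multidegree $\mathbf 1=(1,\dots,1)$.
\end{ntz}

\subsection{Changes of generators and of variables}
Two systems are \emph{equivalent} if one is obtained from the other by an
invertible matrix with entries in $R$. Applying this matrix to the $u_j$ gives
an isomorphism of their double complexes.

\begin{lem}\label{lem:flat}
Let $\phi:R\to R'=\C[y'_1,\dots,y'_{m'}]$ be a flat homomorphism of
$\C$-algebras with $\phi(\mathfrak m)\subset(y'_1,\dots,y'_{m'})$. Then the
spectral sequences of $f$ and $\phi(f)$ are isomorphic from the second page on.
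\end{lem}

\begin{proof}
Write $\phi(y_i)=\sum_k a_{ik}y'_k$. Extend $\phi$ to a morphism of double
complexes by $\eta_i\mapsto\sum_k a_{ik}\eta'_k$ and $u_j\mapsto u_j$. By
flatness, $H_q(\phi(f))=H_q(f)\otimes_RR'$. Hence the induced map on $E_1$ is
\[
 H_*(f)\otimes_RK(y)\longrightarrow H_*(f)\otimes_RK(y').
\]
The map $K(y)\to K(y')$ is a morphism of flat resolutions of the $R$-module
$\C$, lifting the identity. So we obtain an isomorphism on $E_2$, and therefore
on all later pages.
\end{proof}

\subsection{Cycles and the filtration}

\begin{lem}\label{lem:strict}
Let $C$ be a direct summand of the double complex $C(f)$, and let $k\geq0$.
Assume that the spectral sequence of $C$ has $d_r=0$ for all $r>k$. If $c\in C$
has degree $n$ and $dc\in F_p$, then there is a cycle $z\in C$ of degree $n$
with $c-z\in F_{p+k}$.
\end{lem}

\begin{proof}
Suppose that $c\in F_{p+r}$ with $r>k$. Since $dc\in F_p$, the element $c$
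represents a class of $E_r$ in filtration $p+r$. All the differentials
$d_r,d_{r+1},\dots$ vanish, so $c$ is congruent to a cycle modulo $F_{p+r-1}$.
Subtracting this cycle does not change $dc$. We conclude by descending
induction on~$r$.
\end{proof}

\begin{lem}\label{lem:height}
Assume that $f=(f_1,\dots,f_n)$ generates an ideal of height $h$. Then a
$d$-cycle of $C(f)$ all of whose terms contain more than $n-h$ factors $u_j$
is a $d$-boundary.
\end{lem}

\begin{proof}
We have $H_q(f)=0$ for $q>n-h$, by the depth sensitivity of the Koszul complex
\cite[Theorem~1.6.17]{BH}. Let $z$ be such a cycle, and let $z_q$ be its
component with the least number $q$ of factors $u_j$. Then $\db z_q=0$. Hence
$z_q=\db b$, where $b$ has $q+1$ factors $u_j$. All terms of the cycle $z-db$
have at least $q+1$ such factors. After finitely many steps we reach zero.
\end{proof}

\section{Left-invariant complex structures}\label{sec:inv}

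Let $\G$ be a compact connected semisimple Lie group of rank $2m$, and $\T$ a
maximal torus, with Lie algebra $\mathfrak t_0$. Denote by $\mathfrak g$ and
$\mathfrak t$ the complexified Lie algebras of $\G$ and $\T$, and by
$\mathfrak n$ the sum of the root spaces of a positive system.

\begin{defn}
A complex subspace $\lt\subset\mathfrak t$ is \emph{admissible} if
$\dim_\C\lt=m$ and $\lt\cap\mathfrak t_0=\{0\}$.
\end{defn}

If $\lt$ is admissible, then $\mathfrak t=\lt\oplus\bar\lt$, and
$\mathfrak q=\lt\oplus\mathfrak n$ is a subalgebra with
$\mathfrak g=\mathfrak q\oplus\bar{\mathfrak q}$. Thus $\mathfrak q$ is the
space of $(0,1)$-vectors of a left-invariant complex structure $J_\lt$ on $\G$.
Every left-invariant complex structure has this form for suitable $\T$,
$\mathfrak n$ and $\lt$ (see \cite{P88}). Right translations by $\T$ are
holomorphic, and so is the projection onto the flag manifold $X=\G/\T$, whose
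$(0,1)$-vectors are given by $\mathfrak n$.

Let $p_1,\dots,p_{2m}$ be algebraically independent homogeneous generators of
the invariants of the Weyl group in $\C[\mathfrak t]$. The following
description is essentially due to Pittie \cite{P88}; see also Tanr\'e
\cite{Ta}. We include a proof, since we need it on all pages.

\begin{prop}\label{prop:model}
From the first page on, the Fr\"olicher spectral sequence of $(\G,J_\lt)$ is
isomorphic to the spectral sequence of the system
$(p_1|_\lt,\dots,p_{2m}|_\lt)$ in $\C[\lt]$, up to a regrading which preserves
the numbering of the pages.
\end{prop}

\begin{proof}
We write $\mathcal A(\,\cdot\,)$ for the double complex of smooth complex
forms. For $\lambda\in\mathfrak t^*$, let $\theta_\lambda$ be the
left-invariant form which extends $\lambda$ by zero on the root spaces. It has
bidegree $(1,0)$ if $\lambda\in\lt^\perp$, and $(0,1)$ if
$\lambda\in\bar\lt^\perp$. The form $d\theta_\lambda$ descends to $X$. It has
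bidegree $(1,1)$, because $[\mathfrak q,\mathfrak q]\subset\mathfrak n$. The
forms invariant under right translations by $\T$ are
\[
 \mathcal A(\G)^{\T}=\mathcal A(X)\otimes\Lambda(\theta),
\]
where $\Lambda(\theta)\simeq\Lambda\mathfrak t^*$ is generated by the
$\theta_\lambda$. We construct three morphisms of double complexes, each of
which induces an isomorphism in $\db$-cohomology.

The first is the inclusion $\mathcal A(\G)^\T\subset\mathcal A(\G)$. By
averaging, it suffices to show that $\T$ acts trivially on the finite
dimensional space $H_{\db}(\G)$. For $Z\in\lt$, the Lie derivative $L_Z$
preserves bidegrees, and the contraction $\iota_Z$ has bidegree $(0,-1)$.
Cartan's formula then gives $L_Z=\db\iota_Z+\iota_Z\db$. So every weight of
$H_{\db}(\G)$ vanishes on $\lt$. Being imaginary on $\mathfrak t_0$, it also
vanishes on $\bar\lt$, and hence is zero.

For the second, recall from \cite{Bo} that the $p_j$ form a regular sequence,
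and that $\lambda\mapsto d\theta_\lambda$ induces an isomorphism
\[
 \C[\mathfrak t]/(p_1,\dots,p_{2m})\simeq H^*(X,\C)=H_{\db}(X).
\]
Let $k_j=\deg p_j$. The image of $p_j$ in $\mathcal A(X)$ is an exact
$(k_j,k_j)$-form. Since $X$ is K\"ahler, it equals $\db\partial\varphi_j$ for a
form $\varphi_j$ of bidegree $(k_j-1,k_j-1)$. Consider the double complex
\[
 B=\C[\mathfrak t]\otimes\Lambda(u_1,\dots,u_{2m}),\qquad
 \partial=0,\quad\db u_j=p_j,
\]
in which linear forms have bidegree $(1,1)$ and $u_j$ has bidegree
$(k_j,k_j-1)$. The assignments $\lambda\mapsto d\theta_\lambda$ and
$u_j\mapsto\partial\varphi_j$ define a $\db$-quasi-isomorphism
$B\to\mathcal A(X)$. It extends to a morphism of double complexes
\[
 B\otimes\Lambda(\theta)\longrightarrow\mathcal A(X)\otimes\Lambda(\theta),
\]
where $d\theta_\lambda=\lambda$ on the left. Filtering by the number of factors
$\theta_\lambda$ shows that this is again a $\db$-quasi-isomorphism.

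The third is the quotient map
\[
 B\otimes\Lambda(\theta)\longrightarrow C(p_1|_\lt,\dots,p_{2m}|_\lt),
\]
obtained by setting $\lambda=\theta_\lambda=0$ for $\lambda\in\lt^\perp$. The
variables $y_i$ are the images of a basis $\lambda_i$ of $\bar\lt^\perp$, and
$\eta_i=\theta_{\lambda_i}$. Filter by the number of factors $u_j$. On the
associated graded $\db$-complexes, the map is induced by the Koszul resolution
$\C[\mathfrak t]\otimes\Lambda(\lt^\perp)\to\C[\lt]$. So it is a
$\db$-quasi-isomorphism too.

Finally, give $y_i$ and $\eta_i$ weight $1$, and $u_j$ weight $k_j$. Both
differentials preserve the weight. A term of weight $w$ with $p$ factors
$\eta_i$ has holomorphic degree $w-p$. Hence, on each weight component, the
Fr\"olicher filtration is the filtration $F_p$, renumbered by $p\mapsto w-p$.
\end{proof}

There are only $m$ generators $\eta_i$, so we obtain:

\begin{cor}\label{cor:upper}
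For every left-invariant complex structure on a compact connected semisimple
Lie group of rank $2m$, we have $d_r=0$ for $r>m$. \qed
\end{cor}

\section{Monomial systems associated to graphs}\label{sec:graph}

\subsection{Orientations and parity}
Let $\Gamma$ be a connected simple graph with vertices $1,\dots,n$, where
$n\geq2$. Let $\mathcal E$ be its set of edges, and $\mathcal E_j$ the set of
edges at $j$. Fix $\beta_1,\dots,\beta_n\in\{0,1\}$ with
\begin{equation}\label{eq:parity}
 \beta_1+\dots+\beta_n\equiv|\mathcal E|+1\pmod 2 .
\end{equation}
For an orientation $\sigma$ of $\Gamma$, let
$\sigma_j\in\{0,1\}^{\mathcal E_j}$ be the indicator function of the edges
pointing to $j$. The vertex $j$ is \emph{good} for $\sigma$ if the number of
these edges is congruent to $\beta_j$ modulo $2$, and \emph{bad} otherwise. By
\eqref{eq:parity}, every orientation has an odd number of bad vertices. Let
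$\mathcal O_x$ be the set of orientations whose only bad vertex is $x$.

\begin{lem}\label{lem:path}
Each $\mathcal O_x$ is nonempty. If $x\ne x'$, reversing all edges of a fixed
simple path from $x$ to $x'$ is a bijection $\mathcal O_x\to\mathcal O_{x'}$.
\end{lem}

\begin{proof}
Reversing all edges of a simple path changes the parity of the number of
incoming edges at its two ends, and nowhere else. This gives the second
assertion. For the first, start from any orientation and, for each bad vertex
other than $x$, reverse a path joining it to $x$.
\end{proof}

\subsection{The system of a graph}
Fix an even integer $2e$ larger than all $|\mathcal E_j|$. Let $R$ be the
polynomial ring in the variables
\[
 v_{\epsilon,0},\ v_{\epsilon,1}\quad(\epsilon\in\mathcal E),\qquad
 w_{j,i}\quad(1\le j\le n,\ \ 1\le i\le 2e-|\mathcal E_j|).
\]
There are $2en$ of them. For $\alpha\in\{0,1\}^{\mathcal E_j}$ set
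\[
 m_{j,\alpha}=\prod_{i}w_{j,i}\cdot
 \prod_{\epsilon\in\mathcal E_j}v_{\epsilon,\alpha(\epsilon)} .
\]
This is a squarefree monomial of degree $2e$. For every orientation $\sigma$,
\begin{equation}\label{eq:cover}
 m_{1,\sigma_1}\cdots m_{n,\sigma_n}\quad
 \text{is the product of all the variables.}
\end{equation}

\begin{defn}
The system $f_\Gamma$ consists of the monomials $m_{j,\alpha}$ with
$\sum_{\epsilon}\alpha(\epsilon)\equiv\beta_j\pmod 2$. We denote by
$u_{j,\alpha}$ the corresponding generators of $C(f_\Gamma)$.
\end{defn}

\begin{lem}\label{lem:acyclic}
The complex $(C_{\mathbf 1}(f_\Gamma),d)$ is acyclic.
\end{lem}

\begin{proof}
By \eqref{eq:aug}, its homology has a basis indexed by the sets of monomials
of $f_\Gamma$ whose product has multidegree $\mathbf 1$. Because of the
variable $w_{j,1}$, such a set contains exactly one monomial $m_{j,\alpha_j}$
for each $j$. For an edge $\epsilon=\{j,j'\}$ we must then have
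$\alpha_j(\epsilon)\neq\alpha_{j'}(\epsilon)$. So the $\alpha_j$ define an
orientation with no bad vertex, which is impossible.
\end{proof}

\subsection{Long differentials}
The next notion is due to Seymour and Thomas \cite{ST}, who call it a haven of
order $s+1$.

\begin{defn}
Let $0\le s<n$. An \emph{$s$-haven} in $\Gamma$ assigns to each set $S$ of at
most $s$ vertices a connected component $\mathcal H(S)$ of $\Gamma\setminus S$,
in such a way that $\mathcal H(S)\subset\mathcal H(S')$ whenever $S'\subset S$.
\end{defn}

\begin{prop}\label{prop:long}
Assume that $\Gamma$ has an $s$-haven, with $s+1>n/2$. Then the spectral
sequence of $C_{\mathbf 1}(f_\Gamma)$ has $d_r\neq0$ for some
\[
 r\ \geq\ s+1-\frac n2 .
\]
\end{prop}

\begin{proof}
We first construct an element $\Psi\in C_{\mathbf 1}(f_\Gamma)$ of degree $n$
with $d\Psi\in F_{n-s-1}$.

Let $\omega_j$ be the generator $\eta$ with $\partial\omega_j=w_{j,1}$. Let $S$
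be a set of vertices, and $\sigma$ an orientation for which all vertices of $S$
are good. Define the odd elements
\[
 t_j=\begin{cases}
 u_{j,\sigma_j}&\text{if } j\in S,\\
 -(m_{j,\sigma_j}/w_{j,1})\,\omega_j&\text{if } j\notin S,
 \end{cases}
\]
and set
\[
 c_S(\sigma)=t_1\cdots t_n,\qquad
 b_{S,j}(\sigma)=(-1)^{j-1}m_{j,\sigma_j}\,t_1\cdots\widehat{t_j}\cdots t_n
 \quad(j\notin S).
\]
The Leibniz rule gives
\begin{equation}\label{eq:leib}
 \db c_S(\sigma)=\sum_{j\in S}b_{S\setminus\{j\},j}(\sigma),\qquad
 \partial c_S(\sigma)=-\sum_{j\notin S}b_{S,j}(\sigma).
\end{equation}
Up to a sign independent of $\sigma$, each of $c_S(\sigma)$ and
$b_{S,j}(\sigma)$ is a monomial of $R$ times an ordered product of odd
generators. By \eqref{eq:cover} it has multidegree $\mathbf 1$, so the monomial
is determined by the odd generators. Therefore
\begin{equation}\label{eq:local}
 c_S(\sigma)\text{ and }b_{S,j}(\sigma)\text{ depend only on the }
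 \sigma_i\text{ with }i\in S .
\end{equation}

For $|S|\le s$, choose $x\in\mathcal H(S)$. Let $c_S$ and $b_{S,j}$ be the
averages of $c_S(\sigma)$ and $b_{S,j}(\sigma)$ over $\sigma\in\mathcal O_x$.
Any two vertices of $\mathcal H(S)$ are joined by a simple path that avoids
$S$, and reversing its edges does not change the $\sigma_i$ with $i\in S$. By
Lemma~\ref{lem:path} and \eqref{eq:local}, the averages are thus independent of
the choice of $x\in\mathcal H(S)$.

Since $\mathcal H(S)\subset\mathcal H(S\setminus\{j\})$, a single
$x\in\mathcal H(S)$ can be used to average all the terms of \eqref{eq:leib}.
We obtain
\[
 dc_S=\sum_{j\in S}b_{S\setminus\{j\},j}-\sum_{j\notin S}b_{S,j}
 \qquad(|S|\le s).
\]
Set $\Psi=\sum_{|S|\le s}c_S$. In $d\Psi$, each $b_{S,j}$ with $|S|<s$ occurs
twice, with opposite signs. Hence
\begin{equation}\label{eq:dPsi}
 d\Psi=-\sum_{|S|=s}\ \sum_{j\notin S}b_{S,j}\ \in F_{n-s-1}.
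\end{equation}

Now let $k\geq0$ be an integer such that the spectral sequence of
$C_{\mathbf 1}(f_\Gamma)$ has $d_r=0$ for all $r>k$. It suffices to show that
$k\geq s+1-n/2$. By \eqref{eq:dPsi} and Lemma~\ref{lem:strict}, $\Psi$ is
congruent to a cycle of $C_{\mathbf 1}(f_\Gamma)$ modulo $F_{n-s-1+k}$. This
cycle is a boundary by Lemma~\ref{lem:acyclic}. So there is $\Xi$, of degree
$n+1$, with
\begin{equation}\label{eq:Xi}
 \Psi-d\Xi\in F_{n-s-1+k}.
\end{equation}

Let $R'$ be the polynomial ring obtained from $R$ by identifying
$v_{\epsilon,0}$ and $v_{\epsilon,1}$ with a single variable $v_\epsilon$, for
every edge $\epsilon$. All the monomials $m_{j,\alpha}$ at the vertex $j$ have
the same image
\[
 m_j=\prod_iw_{j,i}\cdot\prod_{\epsilon\in\mathcal E_j}v_\epsilon .
\]
Let $f'=(m_1,\dots,m_n)$. Identifying the corresponding generators $\eta$, and
sending $u_{j,\alpha}$ to $u_j$, we get a morphism of double complexes
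$\kappa:C(f_\Gamma)\to C(f')$. The element
\[
 \Theta=\prod_{j=1}^n\bigl(u_j-(m_j/w_{j,1})\,\omega_j\bigr)\in C(f')
\]
is a product of cycles, and so is a cycle. It is not a boundary, because
\eqref{eq:aug} maps it to $u_1\cdots u_n$.

For every $\sigma$ for which it is defined, $\kappa(c_S(\sigma))$ is the term
in the expansion of $\Theta$ that contains exactly the $u_j$ with $j\in S$. The
same holds for the average $\kappa(c_S)$. Hence
$\Theta-\kappa(\Psi)\in F_{n-s-1}$, and \eqref{eq:Xi} gives
\[
 \Theta'=\Theta-d\kappa(\Xi)\in F_{n-s-1+k}.
\]
Thus $\Theta'$ is a cycle of degree $n$, not a boundary, and each of its terms
contains at least $s+1-k$ factors $u_j$.

Each variable of $R'$ divides at most two of the $m_j$. The minimal primes of a
monomial ideal are generated by variables, so $(m_1,\dots,m_n)$ has height
$h\geq n/2$. Lemma~\ref{lem:height} now yields $s+1-k\le n-h\le n/2$, as
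required.
\end{proof}

\section{Realization on products of symplectic groups}\label{sec:real}

An admissible subspace has half the dimension of $\mathfrak t$ and contains no
nonzero real vector. This restricts the systems that occur in
Proposition~\ref{prop:model}. We show that the following condition is enough
for our purpose.

\begin{defn}
A system of monomials has \emph{distinct representatives} if one can assign to
each monomial a variable that divides it, with different variables for
different monomials.
\end{defn}

\begin{rmk}\label{rmk:sdr}
Suppose that all vertices of $\Gamma$ have degree at most $D$, and that
\begin{equation}\label{eq:large}
 2e\geq D+2^{D-1}.
\end{equation}
Then $f_\Gamma$ has distinct representatives. Indeed, it has
$2^{|\mathcal E_j|-1}$ monomials at the vertex $j$, and each of them is
divisible by all the $2e-|\mathcal E_j|$ variables $w_{j,i}$.
\end{rmk}

\subsection{A single factor}
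Let $e\geq1$ and $l=2e-1$. For the compact group $\Sp(l)$ we identify
$\mathfrak t_0\subset\mathfrak t$ with $\mathbb R^l\subset\C^l$. As basic
invariants we take $p_k=x_1^{2k}+\dots+x_l^{2k}$, for $1\le k\le l$. For
$\zeta\in\C\setminus\mathbb R$ consider the linear map
\[
 \jmath_\zeta:\C\times\C^{e-1}\longrightarrow\C^l,\qquad
 \jmath_\zeta(a,z)=(a,z,\zeta z).
\]
With $P_k(z)=z_1^{2k}+\dots+z_{e-1}^{2k}$, we have
\begin{equation}\label{eq:gk}
 g_k:=p_k\circ\jmath_\zeta=a^{2k}+(1+\zeta^{2k})P_k(z).
\end{equation}

\begin{lem}\label{lem:factor}
\begin{enumerate}
\item If $\zeta=i$, the system $(g_1,\dots,g_l)$ is equivalent to one
consisting of $a^2$ and of homogeneous polynomials in $z$ alone.
\item If $\zeta=\exp(\pi i/(2e))$, it is equivalent to
$(g_1,\dots,g_{e-1},a^{2e},0,\dots,0)$. Moreover, the origin is the only common
zero of $a,g_1,\dots,g_{e-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
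In the first case $g_1=a^2$, and we subtract $a^{2k-2}g_1$ from $g_k$ for
$k>1$.

In the second case, $k=e$ is the only index in $\{1,\dots,2e-1\}$ with
$1+\zeta^{2k}=0$. So $g_e=a^{2e}$, and for $k<e$ the polynomial $P_k$ is
congruent modulo $g_k$ to a scalar multiple of $a^{2k}$. Every $P_k$ is a
weighted homogeneous polynomial in $P_1,\dots,P_{e-1}$. Hence, for $k>e$, the
polynomial $g_k$ is congruent modulo $(g_1,\dots,g_{e-1})$ to a scalar multiple
of $a^{2k}$. It therefore lies in $(g_1,\dots,g_e)$ and can be replaced by
zero. Finally, $a=g_1=\dots=g_{e-1}=0$ implies $P_1(z)=\dots=P_{e-1}(z)=0$, and
so $z=0$.
\end{proof}

\subsection{Coupling the factors}

\begin{prop}[realization]\label{prop:real}
Let $f$ be a system of squarefree monomials of degree $2e$ in $M$ variables,
with distinct representatives. Then $\Sp(2e-1)^{2M}$ has a left-invariant
complex structure with the following property: if $r\geq2$ and $d_r\neq0$ in
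the spectral sequence of $C_{\mathbf 1}(f)$, then $d_r\ne0$ in the Fr\"olicher
spectral sequence.
\end{prop}

\begin{proof}
Let $y_1,\dots,y_M$ be the variables. We attach to the $\nu$-th factor of the
group a linear form $a_\nu(y)$ and a number $\zeta_\nu$. For $1\le\mu\le M$ we
set:
\begin{itemize}
\item $a_\mu=y_\mu$ and $\zeta_\mu=i$;
\item $a_{M+\mu}=iy_\mu$ and $\zeta_{M+\mu}=i$, if $y_\mu$ represents no
monomial of $f$;
\item $a_{M+\mu}=iy_\mu+\sum_{\mu'\in A\setminus\{\mu\}}y_{\mu'}$ and
$\zeta_{M+\mu}=\exp(\pi i/(2e))$, if $y_\mu$ represents the monomial
$\prod_{\mu'\in A}y_{\mu'}$ of $f$.
\end{itemize}
We call the indices $M+\mu$ of the third kind \emph{special}. Let $\lt$ be the
image of the injective linear map
\[
 \C^M\times(\C^{e-1})^{2M}\ni(y,z^1,\dots,z^{2M})\longmapsto
 \bigl(\jmath_{\zeta_\nu}(a_\nu(y),z^\nu)\bigr)_{1\le\nu\le 2M}\in\mathfrak t .
\]
Its dimension is $M(2e-1)$, half the rank of the group. Suppose that a point of
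$\lt$ is real. Then $z^\nu$ and $\zeta_\nu z^\nu$ are real, so $z^\nu=0$ for
all $\nu$. Also $y$ is real, and then
$y_\mu=\operatorname{Im}a_{M+\mu}(y)=0$ for all $\mu$. Thus $\lt$ is
admissible, and we take the structure $J_\lt$.

If $\nu$ is special, $a_\nu$ involves exactly $2e$ variables. Modulo
$(y_1^2,\dots,y_M^2)$, the power $a_\nu^{2e}$ is therefore congruent to
$i\,(2e)!$ times the corresponding monomial of $f$. If $\nu=M+\mu$ is not
special, then $a_\nu^2=-y_\mu^2$. By Lemma~\ref{lem:factor}, the restrictions
of the basic invariants to $\lt$ form a system equivalent to the system
$\tilde f$ which consists of:
\begin{enumerate}
\item[(a)] the monomials of $f$;
\item[(b)] the squares $y_1^2,\dots,y_M^2$;
\item[(c)] the polynomials $g_k^\nu=g_k(a_\nu(y),z^\nu)$ of \eqref{eq:gk}, for
$\nu$ special and $1\le k<e$;
\item[(d)] homogeneous polynomials of positive degree in the $z^\nu$, for $\nu$
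not special, and some zeros.
\end{enumerate}

Let $R_0\subset\C[\lt]$ be the subalgebra generated by the $y_\mu$, the
polynomials (c), and the coordinates of the $z^\nu$ with $\nu$ not special.
These are $\dim\lt$ homogeneous polynomials, and by Lemma~\ref{lem:factor}
their only common zero is the origin. Hence they are algebraically independent,
and $\C[\lt]$ is a finite free module over $R_0$. All members of $\tilde f$ lie
in $R_0$. By Proposition~\ref{prop:model} and Lemma~\ref{lem:flat}, the
Fr\"olicher spectral sequence of $J_\lt$ agrees, from the second page on, with
that of $\tilde f$ regarded as a system in the polynomial ring $R_0$.

Grade $R_0$ by $\mathbb Z^M\times\mathbb Z$. The $y_\mu$ have their usual
multidegrees, with last component zero. Each of the other variables of $R_0$
has degree $(0,\delta)$, where $\delta>0$ is its degree in $\C[\lt]$. Assign
the degree $(0,1)$ to the zeros in (d). Then $\tilde f$ is homogeneous. The
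component of degree $(\mathbf 1,0)$ of its double complex involves only the
$y_\mu$, their generators $\eta_\mu$, and the generators $u$ of the monomials
(a). So this component is $C_{\mathbf 1}(f)$, which is therefore a direct
summand. The assertion follows.
\end{proof}

\section{The non-degeneration theorem}\label{sec:thm}

We apply Propositions~\ref{prop:long} and~\ref{prop:real} first to complete
graphs.

\begin{thm}[the non-degeneration theorem]\label{thm:main}
Let $r\geq2$ and $n=2r-1$. The compact simply connected Lie group
\[
 \Sp(2^{n-1}-1)^{\,n2^n}
\]
has a left-invariant complex structure whose Fr\"olicher spectral sequence
satisfies $E_r\neq E_\infty$.
\end{thm}

\begin{proof}
Let $\Gamma$ be the complete graph on $n$ vertices. Then
$\mathcal H(S)=\Gamma\setminus S$ is an $(n-1)$-haven. Take $2e=2^{n-1}$, so
that \eqref{eq:large} holds with $D=n-1$. By Proposition~\ref{prop:long}, the
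spectral sequence of $C_{\mathbf 1}(f_\Gamma)$ has $d_k\neq0$ for some integer
$k\geq n/2$, that is, for some $k\geq r$. Now apply
Proposition~\ref{prop:real}, with $M=2en=n2^{n-1}$.
\end{proof}

To keep the simple factor fixed, we need graphs of bounded degree whose havens
are still large.

\begin{lem}\label{lem:exp}
For every sufficiently large $n$ there is a connected simple graph with $n$
vertices, all of degree at most $256$, which has a
$\lfloor 5n/8\rfloor$-haven.
\end{lem}

\begin{proof}
We use Friedman's theorem \cite{Fm}. For fixed even $D\geq4$ and
$\varepsilon>0$, and for all large $n$, it gives a $D$-regular multigraph on
$n$ vertices whose adjacency eigenvalues, apart from one eigenvalue $D$, have
modulus at most $\lambda=2\sqrt{D-1}+\varepsilon$. Take $D=256$, and
$\varepsilon$ so small that $\lambda<32$. This multigraph is connected. By the
expander mixing lemma \cite[Lemma~2.5]{HLW}, the number of edges between two
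disjoint sets of vertices $A,B$ is at least
\[
 \frac{256\,|A|\,|B|}{n}-\lambda\sqrt{|A|\,|B|},
\]
which is positive if $|A|,|B|\geq n/8$. Delete the loops and merge parallel
edges. We obtain a connected simple graph $\Gamma$ in which any two disjoint
sets of at least $n/8$ vertices are joined by an edge.

Let $|S|\le5n/8$. At most one component of $\Gamma\setminus S$ has at least
$n/8$ vertices. If there were none, some union $A$ of components would satisfy
$n/8\le|A|<n/4$. The other components would then contain more than $n/8$
vertices, none of them adjacent to $A$, which is impossible. So there is
exactly one such component, and we call it $\mathcal H(S)$. If $S'\subset S$,
then $\mathcal H(S)$ is a connected subgraph of $\Gamma\setminus S'$ with at
least $n/8$ vertices. Hence it is contained in $\mathcal H(S')$.
\end{proof}

\begin{thm}[linear growth]\label{thm:linear}
Let $l>2^{256}$ be odd. For every sufficiently large even $N$, the group
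$\Sp(l)^N$ has a left-invariant complex structure whose Fr\"olicher spectral
sequence has $d_r\ne0$ for some
\[
 r\ \geq\ \frac{N}{17\,(l+1)} .
\]
For every left-invariant complex structure on this group, $d_r=0$ if $r>lN/2$.
\end{thm}

\begin{proof}
Put $2e=l+1$ and $n=\lfloor N/(4e)\rfloor$, and let $\Gamma$ be given by
Lemma~\ref{lem:exp}. Condition \eqref{eq:large} holds with $D=256$. By
Propositions~\ref{prop:long} and~\ref{prop:real}, for large $N$ the group
$\G_1=\Sp(l)^{4en}$ has a left-invariant complex structure with $d_r\ne0$ for
some
\[
 r\geq\Bigl\lfloor\frac{5n}8\Bigr\rfloor+1-\frac n2>\frac n8
 >\frac{N}{16\,(l+1)}-\frac18\geq\frac N{17\,(l+1)} .
\]
The group $\G_2=\Sp(l)^{N-4en}$ has even rank. Give it any left-invariant
complex structure. Since $\G_1$ is a holomorphic retract of $\G_1\times\G_2$,
its double complex of forms is a direct summand of that of the product. So
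$d_r\ne0$ on $\Sp(l)^N$. The last assertion is Corollary~\ref{cor:upper}.
\end{proof}

\begin{rmk}
Only the Weyl group enters Proposition~\ref{prop:model}. Hence both theorems
also hold with $\mathbf{Spin}(2l+1)$ or $\mathbf{SO}(2l+1)$ in place of
$\Sp(l)$. We have not tried to optimize the constants. The construction uses
many simple factors of large rank. It does not decide whether the page of
degeneration is bounded on simple groups, or on the powers of $\SU(2)$.
\end{rmk}

\section{Two examples}\label{sec:ex}

\begin{exam}
A nonzero third differential already occurs on $\SU(2)^{10}$, which has complex
dimension $15$. Consider the system $f_j=y_jy_{j+1}$ in five variables, with
indices in $\mathbb Z/5$. It has the distinct representatives $y_j$. No product
of the $f_j$ has degree five, so $C_{\mathbf 1}(f)$ is acyclic by
\eqref{eq:aug}.

The first page of $C_{\mathbf 1}(f)$ is the sum, over $A\subset\mathbb Z/5$, of
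the Koszul homology of $f$ in the multidegree of $\prod_{j\in A}y_j$,
multiplied by $\prod_{j\notin A}\eta_j$. In this multidegree, $H_q(f)$ is the
reduced homology, in degree $q-1$, of the complex of matchings of the subgraph
of the pentagon induced on $A$. It is one-dimensional in the following cases,
and zero otherwise:
\begin{itemize}
\item $q=0$, and $A$ contains no edge;
\item $q=1$, and $A$ consists of three or four consecutive vertices;
\item $q=2$, and $A=\mathbb Z/5$.
\end{itemize}
Set $z_j=y_{j+1}u_{j-1}-y_{j-1}u_j$. The row $q=1$ of $E_1$ has the basis
\[
 a_j=[\eta_{j+2}\eta_{j+3}z_j],\qquad b_j=[y_{j+2}\eta_{j+3}z_j]
 \qquad(j\in\mathbb Z/5).
\]
From $y_{j+2}z_j+y_{j-1}z_{j+1}=-\db(u_{j-1}u_{j+1})$ we get
$d_1a_j=b_j+b_{j-1}$. This map has determinant $2$, so the row $q=1$ of $E_2$
vanishes. The class of type $(0,2)$ cannot survive, and the only differential
that can still reach it is $d_3$, from type $(3,0)$. By
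Proposition~\ref{prop:real} with $e=1$, we have $d_3\ne0$ for the structure on
$\SU(2)^{10}$ defined by
\[
 \lt=\{(y_1,\dots,y_5,\ iy_1+y_2,\ iy_2+y_3,\ \dots,\ iy_5+y_1)\mid y\in\C^5\}.
\]
\end{exam}

\begin{exam}
Late degeneration depends on the complex structure, and not only on the group.
Each group of \S\ref{sec:thm} has the form $\G_0\times\G_0$, with $\G_0$
semisimple of some rank $m$. The subspace $\lt=\{(x,ix)\}$ is admissible. The
corresponding system is equivalent to $(p_1,\dots,p_m,0,\dots,0)$, where
$p_1,\dots,p_m$ are the basic invariants of $\G_0$. These form a regular
sequence, so \eqref{eq:E12} gives $\dim E_2=2^{2m}$. By \eqref{eq:aug} this is
also the dimension of $E_\infty$. Thus the same groups carry left-invariant
complex structures with $E_2=E_\infty$.
\end{exam}

\end{document}
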